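\documentclass[a4paper,abstracton,12pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{On finite $C_4$-geometries of constant point degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing problem in Tits' local approach to buildings whether every finite thick geometry of type $C_4$ is a building.
Pasini answered it affirmatively in 1987 for geometries without anomalous point residues, and in 1988 for flag-transitive geometries.

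The deviation of the residue of a point $P$ from a building is measured by its Ott--Liebler number $\alpha(P)$.
We prove that in every finite thick geometry of type $C_4$ with $x+1$ points per line, the greatest common divisor of the numbers $1+\alpha(P)$ divides $x-1$.

This solves the problem for all geometries in which every point is on the same number of lines.
No assumption is made on the automorphism group, the parameters or the structure of the residues.
\end{abstract}

\section{Introduction}
A geometry of Coxeter type is an incidence geometry whose residues of rank $2$ are generalized polygons, as prescribed by a Coxeter diagram.
Tits \cite{Tits} showed that such a geometry is $2$-covered by a building, provided that this holds for its residues of types $C_3$ and $H_3$.
The proviso cannot be dropped.
Neumaier \cite{Neumaier} found a finite thick geometry of type $C_3$ on seven points which is not covered by a building, and infinite geometries of type $C_n$ can be obtained by free constructions \cite{Struyve}.

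This leads to the question whether every \emph{finite thick} geometry of type $C_4$ is a building, that is, a polar space.
By Brouwer and Cohen \cite{BC}, it suffices to show that all point residues are buildings.
A finite thick geometry of type $C_3$ is called \emph{flat} if all its points are incident with all its planes, as in Neumaier's example.
It is called \emph{anomalous} if it is neither flat nor a building.
Anomalous geometries are conjectured not to exist; see \cite{Pasini87} and the survey \cite{LP}.

Pasini \cite{Pasini87} proved that a finite thick geometry of type $C_4$ without anomalous residues is a building, see also \cite{PR}.
Other results use the automorphism group.
Following work of Aschbacher \cite{Aschbacher}, the flag-transitive case was settled in \cite{Pasini88}.
Transitivity on the points was shown to suffice in \cite{Pasini86}, under the assumption that the two parameters $x$ and $y$ of the geometry are equal.

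Here we allow anomalous residues and arbitrary parameters, and we use no group.
For a point $P$, let $\alpha(P)$ be the Ott--Liebler number of its residue (see Section~\ref{subsect:ol}).
This is a non-negative integer which vanishes precisely if the residue is a building.

\begin{theorem}\label{thm:gcd}
Let $\Gamma$ be a finite thick geometry of type $C_4$ with parameters $(x,y)$.
Then the greatest common divisor of the numbers $1+\alpha(P)$, taken over all points $P$ of $\Gamma$, divides $x-1$.
\end{theorem}

Since $\alpha(P)$ is always a multiple of $x$, we obtain the following characterization of the finite polar spaces of rank $4$.
It contains the results of \cite{Pasini86} and \cite{Pasini88} on type $C_4$ quoted above.

\begin{theorem}\label{thm:building}
For a finite thick geometry $\Gamma$ of type $C_4$, the following statements are equivalent.
\begin{enumerate}[(a)]
\item\label{thm:b} $\Gamma$ is a building.
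\item\label{thm:t} The automorphism group of $\Gamma$ is transitive on the points.
\item\label{thm:r} All points of $\Gamma$ are incident with the same number of lines.
\end{enumerate}
\end{theorem}

These results do not answer the general question.
For geometries with several point degrees, we obtain only the restriction in Theorem~\ref{thm:gcd}; see Remark~\ref{rem:limit}.

The proof rests on the following observation.
If the column of each point $P$ in the collinearity matrix is multiplied by $1+\alpha(P)$, then all eigenvalues of the resulting matrix are given by the formulas for a polar space.
They do not depend on the numbers $\alpha(P)$, so these weights cannot have a large common divisor.
The argument degenerates if every point is incident with every solid.
That case is handled by a trace computation on the lines.

\section{Preliminaries}
We write $I$ for an identity matrix, $J$ for an all-one matrix and $\vek{1}$ for an all-one column vector.
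The rational column space of a matrix $M$ is denoted by $\col(M)$.

\subsection{Generalized quadrangles}\label{subsect:gq}
In a \emph{generalized quadrangle} of order $(x,y)$, each line has $x+1$ points, each point is on $y+1$ lines, and two points are on at most one line.
Moreover, a point not on a line is collinear with exactly one point of that line.
There are $(x+1)(xy+1)$ points and $(y+1)(xy+1)$ lines.

Let $x,y\geq 2$.
By \cite[1.2.2 and 1.2.3]{PT}, the number $x+y$ divides $xy(x+1)(y+1)$, and $y\leq x^2$.
Substituting $y\equiv -x \pmod{x+y}$, we record these conditions as
\begin{equation}\label{eq:gq}
x+y \mid x^2(x^2-1) \qquad\text{and}\qquad y\leq x^2 .
\end{equation}

\subsection{Geometries of type \texorpdfstring{$C_n$}{Cn}}\label{subsect:cn}
For the standard facts in this subsection, see \cite{Tits} and \cite{PasiniBook}.

\begin{definition}
Let $n\geq 2$.
A \emph{geometry of type $C_n$} is a residually connected incidence geometry with types $1,\ldots,n$ in which, for $i<j$, the residue of each flag of cotype $\{i,j\}$ is
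\begin{enumerate}[(i)]
\item a generalized digon if $j>i+1$,
\item a projective plane if $j=i+1<n$,
\item a generalized quadrangle if $(i,j)=(n-1,n)$.
\end{enumerate}
It is \emph{thick} if each flag of size $n-1$ is contained in at least three flags of size $n$.
\end{definition}

The elements of types $1,2,3,4$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}.
The elements of type $n$ are also called \emph{generators}.
We write $X<Y$ if $X$ is incident with $Y$ and has smaller type.
This relation is transitive.
We set $\eps(X,Y)=1$ if $X\leq Y$, and $\eps(X,Y)=0$ otherwise.

A finite thick geometry $\Gamma$ of type $C_n$ has \emph{parameters} $(x,y)$ with $x,y\geq 2$: all projective planes in (ii) have order $x$, and all generalized quadrangles in (iii) have order $(x,y)$.
We abbreviate
\[
[k]=\frac{x^k-1}{x-1}.
\]
The elements below a generator form a projective space of order $x$ with $[n]$ points.
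For $n\geq 3$, the elements above a point $P$ form its \emph{residue} $\Gamma_P$, a geometry of type $C_{n-1}$ with the same parameters.
Two distinct generators are \emph{adjacent} if they are incident with a common element of type $n-1$.
The resulting graph on the generators is connected.

Two points of $\Gamma$ may be joined by several lines.
The \emph{collinearity matrix} $N$ has zero diagonal, and its entry $N(Q,R)$ for $Q\neq R$ is the number of lines incident with both $Q$ and $R$.
By $M_{ij}$ we denote the incidence matrix whose rows and columns are indexed by the elements of type $i$ and $j$, respectively.
Furthermore, $v$ is the number of points, $b$ is the number of generators, and $b_Q$ is the number of generators incident with the point $Q$.

We will use two recognition theorems.
\begin{enumerate}[(B1)]
\item A geometry of type $C_3$ is a building if and only if any two distinct points are incident with at most one line \cite[6.2.3]{Tits}.
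\item A finite thick geometry of spherical type is a building if all its residues of type $C_3$ are buildings \cite{BC}.
\end{enumerate}

\subsection{The Ott--Liebler number}\label{subsect:ol}
The invariant discussed here goes back to Ott \cite{Ott} and Liebler, see \cite{LP}.
We claim no novelty for this subsection, but we give direct proofs of the formulas in the form needed later.

Let $\Gamma$ be a finite thick geometry of type $C_n$, let $Q$ be a point and let $S$ be a generator.
A \emph{path} from $Q$ to $S$ is a pair $(E,S')$, where $E<S$ has type $n-1$ and $S'\neq S$ is a generator, such that
\[
E<S',\qquad Q<S'\qquad\text{and}\qquad Q\not\leq E .
\]
Let $g(Q,S)$ be $\eps(Q,S)$ plus the number of paths from $Q$ to $S$.
For $n=2$, the axioms of a generalized quadrangle give $g(Q,S)=1$.

\begin{lemma}\label{lem:ol}
Let $n\geq 3$.
\begin{enumerate}[(a)]
\item\label{lem:ol:const} The number $g(Q)=g(Q,S)$ does not depend on $S$, and
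\[
g(Q)\,b=(x^{n-1}y+1)\,b_Q .
\]
\item\label{lem:ol:count} For $n=3$, the number $\gamma=g(Q)$ does not depend on $Q$ either, and
\[
\gamma v=[3](x^2y+1),\qquad \gamma b=(x^2y+1)(xy+1)(y+1).
\]
\item\label{lem:ol:line} For $n=3$ we have $\bigl(N+(xy+1)I\bigr)M_{12}=\gamma J+xM_{13}M_{32}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{lem:ol:const}:
Fix $Q$.
For a generator $S$ put $f(S)=\eps(Q,S)$, and for an element $E$ of type $n-1$ put $F(E)=\sum_{S'>E}f(S')$.
For $E<S$, the number of paths from $Q$ to $S$ with first entry $E$ is $F(E)-f(S)-y\,\eps(Q,E)$.
There are $[n]$ elements $E<S$ of type $n-1$, and $[n-1]f(S)$ of them are incident with $Q$.
Since $[n]-1=x[n-1]$, we get
\begin{equation}\label{eq:g}
g(Q,S)=\sum_{E<S}F(E)-(x+y)[n-1]f(S).
\end{equation}

For an element $X$ of type $n-2$ and a generator $S>X$, define
\[
g_X(S)=\sum_{X<E<S}F(E)-(x+y)f(S).
\]
We claim that $g_X=g_X(S)$ does not depend on $S$.
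If $Q\leq X$, then $g_X(S)=(x+1)(y+1)-(x+y)=xy+1$.

Otherwise, let $\mathcal{E}$ be the set of elements of type $n-1$ incident with both $Q$ and $X$.
A generator incident with $Q$ and $X$ is incident with exactly one element of $\mathcal{E}$.
So on the generators above $X$ we have $f=\sum_{E_0\in\mathcal{E}}\eps(E_0,\cdot\,)$.
The expression $g_X(S)$ is linear in $f$, and we evaluate it for each summand in the generalized quadrangle above $X$.
If $E_0<S$, the contribution is $(y+1)+x-(x+y)=1$.
If $E_0\not<S$, it is $1$ as well, because $E_0$ is collinear with exactly one point of the line $S$ of that quadrangle.
Thus $g_X(S)=\#\mathcal{E}$, which proves the claim.

Now let $E_1<S$ be of type $n-1$.
There are $[n-1]$ elements $X<E_1$ of type $n-2$, and each other element $E<S$ of type $n-1$ is incident with exactly one of them.
So \eqref{eq:g} gives
\begin{equation}\label{eq:sum}
\sum_{X<E_1}g_X=g(Q,S)+\bigl([n-1]-1\bigr)F(E_1).
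\end{equation}
Hence $g(Q,\cdot\,)$ takes equal values on adjacent generators, and therefore it is constant.
Summing \eqref{eq:g} over all $S$ yields
\[
g(Q)\,b=\bigl((y+1)[n]-(x+y)[n-1]\bigr)b_Q=(x^{n-1}y+1)\,b_Q .
\]

Part~\ref{lem:ol:count}:
This follows from Part~\ref{lem:ol:const}, since $b_Q=(xy+1)(y+1)$ and $v\,b_Q=[3]\,b$.

Part~\ref{lem:ol:line}:
For $n=3$, the element $X$ is a point, and we have seen that $g_X$ is the $(Q,X)$-entry of $N+(xy+1)I$.
Moreover, $F(E_1)$ is the $(Q,E_1)$-entry of $M_{13}M_{32}$.
So the statement is \eqref{eq:sum}.
\end{proof}

For $n=3$, the non-negative integer $\alpha=\gamma-1$ is the \emph{Ott--Liebler number} of $\Gamma$.
For a point $Q$ on a line $L$, Lemma~\ref{lem:ol}\ref{lem:ol:line} reads
\[
\sum_{R<L,\ R\neq Q}\bigl(N(Q,R)-1\bigr)=\alpha .
\]
All summands are non-negative.
By (B1), $\Gamma$ is a building if and only if $\alpha=0$.

\section{Proof of the theorems}
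We first treat the ranks $3$ and $4$ together.
Let $\Gamma$ be a finite thick geometry of type $C_n$ with $n\in\{3,4\}$.
For a point $R$, let $\gamma_R$ be the constant value of the function $g$ of the residue $\Gamma_R$.
Thus $\gamma_R=1$ if $n=3$, and $\gamma_R=1+\alpha(R)$ if $n=4$.
Let $D$ be the diagonal matrix with the entries $\gamma_R$, let $\vek{g}$ be the column vector with the entries $g(Q)$, and set
\[
A=ND,\qquad \theta=x^{n-1}-1,\qquad u=x^{n-2}y+1 .
\]
Finally, let $c$ be the number of generators on a line.
So $c=y+1$ if $n=3$, and $c=(y+1)(xy+1)$ if $n=4$.

\begin{lemma}\label{lem:A}
Let $M=M_{1n}$.
\begin{enumerate}[(a)]
\item\label{lem:A:AM} $AM=\theta M+[n-1]\,\vek{g}\vek{1}^\top$.
\item\label{lem:A:MM} $MM^\top D=c\,(A+uI)$.
\item\label{lem:A:spec} There are integers $m_1\geq 0$ and $m_2\geq 1$ such that the characteristic polynomial of $A$ is
\[
\bigl(T-x[n-1]u\bigr)(T-\theta)^{m_1}(T+u)^{m_2}.
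\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{lem:A:AM}:
The $(Q,S)$-entry of $AM$ is the sum of $\gamma_R$ over all pairs $(R,L)$, where $R\neq Q$ is a point of $S$ and $L$ is a line incident with $Q$ and $R$.
In $\Gamma_R$, the element $L$ is a point and $S$ is a generator.
So $\gamma_R$ equals $\eps(L,S)$ plus the number of paths from $L$ to $S$ in $\Gamma_R$.
The terms $\eps(L,S)$ add up to $x[n-1]\,\eps(Q,S)$.

Let $(E,S')$ be a path from $L$ to $S$ in $\Gamma_R$.
Then $L$ is the line joining $Q$ and $R$ in the projective space below $S'$.
From $R<E$ and $L\not\leq E$ we get $Q\not<E$.
So $(E,S')$ is a path from $Q$ to $S$ in $\Gamma$.
Conversely, let $(E,S')$ be a path from $Q$ to $S$.
Each of the $[n-1]$ points $R$ of $E$ is joined to $Q$ by a unique line $L<S'$, and $(E,S')$ is a path from $L$ to $S$ in $\Gamma_R$.
Altogether, the entry equals
\[
x[n-1]\,\eps(Q,S)+[n-1]\bigl(g(Q)-\eps(Q,S)\bigr)=\theta\,\eps(Q,S)+[n-1]\,g(Q).
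\]

Part~\ref{lem:A:MM}:
A generator incident with two distinct points $Q$ and $R$ is incident with exactly one line joining them.
So the $(Q,R)$-entry of $MM^\top$ is $c\,N(Q,R)$.
On the diagonal, the claim is $b_Q\gamma_Q=cu$.
For $n=3$ this is the number of lines of a generalized quadrangle, and for $n=4$ it is Lemma~\ref{lem:ol}\ref{lem:ol:count} applied to $\Gamma_Q$.

Part~\ref{lem:A:spec}:
By Lemma~\ref{lem:ol}\ref{lem:ol:const}, $(x^{n-1}y+1)M\vek{1}=b\,\vek{g}$.
Multiplying the equation in Part~\ref{lem:A:AM} by $\vek{1}$, we find that $\vek{g}$ is an eigenvector of $A$ with the eigenvalue
\[
\theta+[n-1](x^{n-1}y+1)=x[n-1]u .
\]
By Parts~\ref{lem:A:AM} and~\ref{lem:A:MM}, all columns of $(A-\theta I)(A+uI)$ are multiples of $\vek{g}$.
So the only possible eigenvalues of $A$ on $\mathbb{Q}^v/\langle\vek{g}\rangle$ are $\theta$ and $-u$.
The eigenvalue $-u$ does occur, because $A$ has trace zero and the other two values are positive.
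\end{proof}

For $n=3$, this yields a known congruence, see \cite{LP}.

\begin{lemma}\label{lem:modx}
The Ott--Liebler number of a finite thick geometry of type $C_3$ is divisible by $x$.
\end{lemma}

\begin{proof}
We have $\theta\equiv -u\equiv -1\pmod x$.
As $A$ has trace zero, Lemma~\ref{lem:A}\ref{lem:A:spec} shows that $x$ divides $m_1+m_2=v-1$.
Now $\gamma v=[3](x^2y+1)$ gives $\gamma\equiv 1\pmod x$.
\end{proof}

From now on, $n=4$.
We write $\delta$ for the greatest common divisor of the numbers $\gamma_R$.

\begin{lemma}\label{lem:generic}
If some point is not incident with some solid, then $\delta$ divides $x-1$.
\end{lemma}

\begin{proof}
The matrix $A/\delta$ has integer entries, so its rational eigenvalues are integers.
By Lemma~\ref{lem:A}\ref{lem:A:spec}, $\delta$ divides $u=x^2y+1$.
In particular, $\delta$ is coprime to $x$.

By assumption, there are a point $Q$ and solids $S,S'$ with $Q<S$ and $Q\not<S'$.
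By Lemma~\ref{lem:A}\ref{lem:A:AM}, the entries of $AM$ at $(Q,S)$ and $(Q,S')$ differ by $\theta=x^3-1$.
Hence $\delta$ divides $x^3-1$, and therefore it also divides
\[
x(x^2y+1)-y(x^3-1)=x+y .
\]
By \eqref{eq:gq}, $\delta$ divides $x^2-1$.
The claim follows from $\gcd(x^3-1,x^2-1)=x-1$.
\end{proof}

For the next three lemmas, we assume that every point is incident with every solid.
Then $v=[4]$ and $M_{14}M_{41}=bJ$.
The diagonal entries in Lemma~\ref{lem:A}\ref{lem:A:MM} show that all $\gamma_R$ are equal, so $\gamma_R=\delta$.
The other entries show that any two distinct points are joined by exactly
\[
h=\frac{b}{c}=\frac{x^2y+1}{\delta}
\]
lines.
In particular, $h$ is a positive integer.
We abbreviate
\[
e=xy+1\qquad\text{and}\qquad r=(x^2+1)[3].
\]
Each line is on $(x+1)e$ planes and on $(y+1)e$ solids, and each solid has $r$ lines.
By Lemma~\ref{lem:ol}\ref{lem:ol:count}, each point is on $[3]h$ lines.
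So the total number of lines is $[4][3]h/(x+1)=rh$.

We consider the two matrices
\[
B=M_{23}M_{32}\qquad\text{and}\qquad K=M_{24}M_{42},
\]
whose rows and columns are indexed by the lines.

\begin{lemma}\label{lem:B}
The following equations hold.
\begin{enumerate}[(a)]
\item\label{lem:B:1} $BM_{21}=(x+1)e\,J+x(x+1)e\,M_{21}$.
\item\label{lem:B:4} $BM_{24}=(x+1)^2\delta\,J+x(x+1)(x+y)\,M_{24}$.
\item\label{lem:B:3} $BM_{23}=\delta\,M_{21}M_{13}+x\,M_{24}M_{43}+x^2(y+1)\,M_{23}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{lem:B:1}:
Since $M_{32}M_{21}=(x+1)M_{31}$, the $(L,Q)$-entry of $BM_{21}$ is $x+1$ times the number of planes incident with $L$ and $Q$.
If $Q<L$, there are $(x+1)e$ such planes.
If $Q\not<L$, then each of the $(y+1)e$ solids on $L$ is incident with $Q$, and hence with exactly one such plane.
As each plane is on $y+1$ solids, there are $e$ such planes in this case.

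For the other two parts, we decompose $B$.
For a point $R$, let $N_R$ be the collinearity matrix of $\Gamma_R$, which is indexed by the lines on $R$.
Let $B_R$ be the matrix $N_R+eI$, extended by zeros to all lines.
Two distinct lines of a plane have exactly one common point, and the diagonal entries of $B$ equal $(x+1)e$.
Therefore $B=\sum_R B_R$.

Part~\ref{lem:B:4}:
Let $L$ be a line and $S$ a solid.
The $(L,S)$-entry of $B_RM_{24}$ vanishes unless $R$ is one of the $x+1$ points of $L$.
These points are incident with $S$.
For each of them, Lemma~\ref{lem:A}\ref{lem:A:AM} applied to $\Gamma_R$ shows that the entry is
\[
(x+1)\delta+(x^2-1+e)\,\eps(L,S)=(x+1)\delta+x(x+y)\,\eps(L,S).
\]

Part~\ref{lem:B:3}:
Let $L$ be a line and $E$ a plane.
Let $t$ be the number of points, and $s$ the number of solids, incident with both $L$ and $E$.
These are the $(L,E)$-entries of $M_{21}M_{13}$ and $M_{24}M_{43}$.
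The $(L,E)$-entry of $B_RM_{23}$ vanishes unless $R$ is one of the $t$ common points.
For such a point it is $\delta+xs$, by Lemma~\ref{lem:ol}\ref{lem:ol:line} applied to $\Gamma_R$.
So the $(L,E)$-entry of $BM_{23}$ is $\delta t+xst$.

If $L<E$, then $t=x+1$ and $s=y+1$, so $st=s+x(y+1)$.
If $L\not<E$ and $s>0$, then $L$ and $E$ lie in a projective space of dimension $3$, so $t=1$.
In all cases, $st=s+x(y+1)\,\eps(L,E)$.
\end{proof}

\begin{lemma}\label{lem:modx2}
We have $h\equiv 1\pmod{x^2}$.
\end{lemma}

\begin{proof}
Consider the chain of subspaces
\begin{align*}
U_0&=\langle\vek{1}\rangle, & U_1&=\col(M_{21}), & U_2&=U_1+\col(M_{24}),\\
U_3&=U_2+\col(M_{23}), & U_4&=\mathbb{Q}^{rh}.
\end{align*}
The matrix $M_{12}M_{21}=h\bigl(J+(x^2+x)I\bigr)$ is invertible, so $\dim(U_1/U_0)=[4]-1=x[3]$.
We claim that $B$ and $K$ preserve the chain and act on its factors as the following scalars.
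\[
\begin{array}{c|c|c}
 & B & K\\ \hline
U_0 & [3](x+1)e & (y+1)er\\
U_1/U_0 & x(x+1)e & 0\\
U_2/U_1 & x(x+1)(x+y) & x(x+y)(x^2+y)\\
U_3/U_2 & x^2(y+1) & 0\\
U_4/U_3 & 0 & 0
\end{array}
\]
The first row of the table lists the row sums of $B$ and $K$.
The other entries for $B$ follow from Lemma~\ref{lem:B} and from $\col(B)\subseteq U_3$.
The zero entries for $K$ follow from $M_{42}M_{21}=[3]J$ and from $\col(K)\subseteq U_2$.
For the remaining entry, we multiply the equation in Lemma~\ref{lem:B}\ref{lem:B:3} by $M_{32}$ from the right.
As $M_{43}M_{32}=(x+1)M_{42}$, all columns of
\[
B^2-x^2(y+1)B-x(x+1)K
\]
are in $U_1$.
So $K$ acts on $U_2/U_1$ as the scalar
\[
(x+y)\bigl(x(x+1)(x+y)-x^2(y+1)\bigr)=x(x+y)(x^2+y).
\]

Let $d_i=\dim(U_i/U_{i-1})$.
The traces of $B$ and $K$ are $(x+1)erh$ and $(y+1)erh$.
By the table, their traces on $U_1$ are $(x+1)er$ and $(y+1)er$.
Therefore
\begin{align*}
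(x+1)\,er\,(h-1)&=x(x+1)(x+y)\,d_2+x^2(y+1)\,d_3,\\
(y+1)\,er\,(h-1)&=x(x+y)(x^2+y)\,d_2 .
\end{align*}
Eliminating $d_2$, we obtain
\[
(x+1)(x^2-1)\,er\,(h-1)=x^2(y+1)(x^2+y)\,d_3 .
\]
Since $(x+1)(x^2-1)er$ is coprime to $x$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:degenerate}
We have $\delta=1$.
\end{lemma}

\begin{proof}
From $\delta h=x^2y+1$ and Lemma~\ref{lem:modx2}, both $\delta$ and $h$ are congruent to $1$ modulo $x^2$.
By \eqref{eq:gq}, $\delta h\leq x^4+1<(x^2+1)^2$.
So $\delta=1$ or $h=1$.

Assume that $h=1$.
Then all point residues are flat, a case excluded in \cite{Pasini87}.
For completeness, we give a direct argument.
There are $b=c=(y+1)(xy+1)$ solids.
Two distinct solids cannot share two planes, since these planes would meet in a line, and the generalized quadrangle above that line would have two lines through two distinct points.
So each solid is adjacent to exactly $y[4]$ solids.
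Hence $1+y[4]\leq(y+1)(xy+1)$, which simplifies to $x^2+x\leq y$ and contradicts \eqref{eq:gq}.
\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
If every point is incident with every solid, then $\delta=1$ by Lemma~\ref{lem:degenerate}.
Otherwise, $\delta$ divides $x-1$ by Lemma~\ref{lem:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:building}]
A finite thick building of type $C_4$ is a classical polar space \cite{TitsBook}, so its automorphism group is transitive on the points by Witt's theorem.
Thus \ref{thm:b} implies \ref{thm:t}, and clearly \ref{thm:t} implies \ref{thm:r}.

Assume \ref{thm:r}.
By Lemma~\ref{lem:ol}\ref{lem:ol:count}, a point $P$ is on $[3](x^2y+1)/(1+\alpha(P))$ lines.
So $\alpha=\alpha(P)$ does not depend on $P$.
By Theorem~\ref{thm:gcd}, $1+\alpha\leq x-1$, and by Lemma~\ref{lem:modx}, $x$ divides $\alpha$.
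Hence $\alpha=0$.
So all point residues are buildings, and $\Gamma$ is a building by (B2).
\end{proof}

\begin{remark}\label{rem:limit}
The same argument shows that if all numbers $\alpha(P)$ are positive, then the smallest of the numbers $1+\alpha(P)$ cannot divide all the others.
However, Theorem~\ref{thm:gcd} gives no contradiction if these numbers are coprime.
For example, the parameters $(x,y)=(11,19)$ satisfy \eqref{eq:gq}.
Both $\gamma=23$ and $\gamma=100$ are congruent to $1$ modulo $11$, and both lead to integral values of $v$, $b$, $m_1$ and $m_2$ in rank $3$.
So a further argument is needed to remove the assumption of constant point degree.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Aschbacher}
M.~Aschbacher.
Finite geometries of type $C_3$ with flag-transitive groups.
\emph{Geom. Dedicata} 16 (1984), 195--200.

\bibitem{BC}
A.~E.~Brouwer and A.~M.~Cohen.
Some remarks on Tits geometries. With an appendix by J.~Tits.
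\emph{Indag. Math.} 45 (1983), 393--402.

\bibitem{LP}
G.~Lunardon and A.~Pasini.
Finite $C_n$ geometries: a survey.
\emph{Note Mat.} 10 (1990), 1--35.

\bibitem{Neumaier}
A.~Neumaier.
Some sporadic geometries related to $\mathrm{PG}(3,2)$.
\emph{Arch. Math.} 42 (1984), 89--96.

\bibitem{Ott}
U.~Ott.
On finite geometries of type $B_3$.
\emph{J. Combin. Theory Ser. A} 39 (1985), 209--221.

\bibitem{Pasini86}
A.~Pasini.
On certain geometries of type $C_n$ and $F_4$.
\emph{Discrete Math.} 58 (1986), 45--61.

\bibitem{Pasini87}
A.~Pasini.
On Tits geometries of type $C_n$.
\emph{European J. Combin.} 8 (1987), 45--53.

\bibitem{Pasini88}
A.~Pasini.
Geometries of type $C_n$ and $F_4$ with flag-transitive automorphism groups.
\emph{Geom. Dedicata} 25 (1988), 317--337.

\bibitem{PasiniBook}
A.~Pasini.
\emph{Diagram Geometries}.
Oxford University Press, 1994.

\bibitem{PR}
A.~Pasini and S.~Rees.
A theorem on Tits geometries of type $C_n$.
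\emph{J. Geom.} 30 (1987), 123--143.

\bibitem{PT}
S.~E.~Payne and J.~A.~Thas.
\emph{Finite Generalized Quadrangles}.
2nd ed., European Mathematical Society, 2009.

\bibitem{Struyve}
K.~Struyve.
Free constructions of geometries of Coxeter type.
arXiv:1505.05475.

\bibitem{TitsBook}
J.~Tits.
\emph{Buildings of Spherical Type and Finite BN-Pairs}.
Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Tits}
J.~Tits.
A local approach to buildings.
In: \emph{The Geometric Vein}, Springer, 1981, 519--547.
\end{thebibliography}
\end{document}
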